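\documentclass[letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\tw}{\mathbf{tw}}

\title{Triangulation functors: a short proof by building from the spine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spined categories give a common setting for tree-width and several of its relatives. Their central theorem, due to Bumpus and Kocsis, says that the triangulation and chordal triangulation functors of a measurable spined category are S-functors. We prove it in three short steps. The idea is to construct one invariant directly from the spine, check that it is an S-functor, and then use it to measure the width of completions. The same steps show that the two triangulation functors coincide and dominate every S-functor, and they determine which spined categories are measurable.
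\end{abstract}

\section{Introduction}

Tree-width measures how small the pieces can be kept when a graph is assembled in a tree-like way. Among its many descriptions, two look rather different:
\begin{itemize}
    \item $\tw(G)+1$ is the least $k$ such that $G$ is a subgraph of a graph obtained by pasting cliques on at most $k$ vertices together along cliques~\cite{Diestel};
    \item $\tw+1$ is the largest of Halin's \emph{S-functions}, a family of graph invariants which behave like a maximum under such pastings~\cite{Halin}.
\end{itemize}

Bumpus and Kocsis~\cite{BK} carried this picture over to \emph{spined categories} (see also~\cite{Thesis,ACT}). There a sequence of objects, the spine, replaces the cliques, proxy pushouts replace pasting, and \emph{S-functors} replace S-functions. When at least one S-functor exists, they define two analogues of tree-width, $\Delta$ and $\Delta^{ch}$, by minimizing over two kinds of completion. Their main theorem~\cite[Theorem~4.10]{BK} states that both are S-functors.

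\paragraph{This paper} gives a simpler proof of that theorem. The argument in~\cite{BK}, which is the only one we know of, works with the definition of $\Delta$ and hence with the class of objects on which all S-functors agree. It shows that this class is closed under proxy pushouts, proves that $\Delta$ is a functor, and then compares three minimum-width completions through an auxiliary S-functor. The verification has to be run a second time for $\Delta^{ch}$. Two further arguments then give $\Delta=\Delta^{ch}$ and the maximality of $\Delta$~\cite[Corollary~4.11, Theorem~4.12]{BK}.

We verify the S-functor conditions for neither $\Delta$ nor $\Delta^{ch}$. We verify them once, for an invariant $\lambda$ modelled on the first description of tree-width above, whose definition mentions no S-functor. The width of a completion may be computed with \emph{any} S-functor, so we may then compute it with $\lambda$ itself. With this choice the two minima defining $\Delta$ and $\Delta^{ch}$ can be read off at once.

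\paragraph{Contributions.}
Using only the definitions, we obtain
\begin{enumerate}
    \item the main theorem of~\cite{BK}, together with the equality $\Delta=\Delta^{ch}$ and maximality, from a single argument (Theorem~\ref{thm:main}), and
    \item as a by-product, a necessary and sufficient condition for S-functors to exist (Corollary~\ref{cor:measurable}); finding such conditions is left to the reader in~\cite{ACT}.
\end{enumerate}

The elementary moves of the proof already occur in~\cite{BK}: precomposing a completion with an arrow, gluing two completions by axiom SC2, and evaluating an S-functor on a proxy pushout or along a completion. The saving comes from applying them to $\lambda$ and from letting $\lambda$ measure widths. For graphs, $\lambda$ is the classical invariant described above, and the underlying construction of chordal graphs by pasting is Dirac's~\cite{Dirac}. A chordal width in a similar spirit is studied by Bumpus, Kocsis, Master and Minichiello~\cite{BKMM}, in a framework which requires actual colimits in place of proxy pushouts.

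\paragraph{Outline.}
Section~\ref{sec:background} recalls the definitions and Section~\ref{sec:proof} contains the whole proof. Section~\ref{sec:hypotheses} examines the hypotheses of the theorem, and Section~\ref{sec:questions} returns to a question from~\cite{BK}.

\section{Background}\label{sec:background}

All notions in this section come from~\cite{BK}, whose results we number as in the arXiv version. We write $\N=\{0,1,2,\dots\}$, and $\N_{\leq}$ for this ordered set viewed as a category.

\subsection{Spined categories and S-functors}

\begin{definition}
A \emph{spined category} is a category $\C$ with a sequence of objects $(\Omega_n)_{n\in\N}$, the \emph{spine}, and a chosen cocone $A\to\PP(a,b)\leftarrow B$, the \emph{proxy pushout}, for each span $A\xleftarrow{a}\Omega_n\xrightarrow{b}B$. Two axioms are imposed.
\begin{enumerate}[label=\textbf{SC\arabic*},leftmargin=*]
    \item\label{SC1} Every object has an arrow to some $\Omega_n$.
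    \item\label{SC2} For each such span and all arrows $\alpha\colon A\to A'$ and $\beta\colon B\to B'$, there is a unique arrow $\PP(a,b)\to\PP(\alpha a,\beta b)$ which commutes with $\alpha$, $\beta$ and the legs of the two cocones.
\end{enumerate}
\end{definition}

The guiding example consists of finite graphs and injective homomorphisms, with $\Omega_n=K_n$ and with clique sums as proxy pushouts.

An S-functor is a functor to $\N_{\leq}$ preserving the spine and proxy pushouts, where $\N_{\leq}$ has spine $n\mapsto n$ and maxima as proxy pushouts. Since parallel arrows in $\N_{\leq}$ are equal, this amounts to the following.

\begin{definition}
An \emph{S-functor} on $\C$ assigns a number $F[X]\in\N$ to each object $X$ so that
\begin{enumerate}[label=\textbf{(S\arabic*)},leftmargin=*]
    \item\label{S1} $F[X]\leq F[Y]$ whenever there is an arrow $X\to Y$,
    \item\label{S2} $F[\Omega_n]=n$ for all $n$, and
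    \item\label{S3} $F[\PP(a,b)]=\max\{F[A],F[B]\}$ for every span $A\xleftarrow{a}\Omega_n\xrightarrow{b}B$.
\end{enumerate}
The spined category $\C$ is \emph{measurable} if it has an S-functor.
\end{definition}

\subsection{Completions and triangulation functors}

\begin{definition}
An object is \emph{pseudo-chordal} if all S-functors take the same value on it. The \emph{chordal} objects form the smallest class which contains every $\Omega_n$ and contains $\PP(a,b)$ whenever it contains the targets of $a$ and $b$.
\end{definition}

\begin{definition}
Let $\C$ be measurable. A \emph{pseudo-chordal completion} of $X$ is an arrow $X\to H$ with $H$ pseudo-chordal. It is a \emph{chordal completion} if $H$ is also chordal. Its \emph{width} is the common value of all S-functors on $H$.

The \emph{triangulation functor} $\Delta$ sends $X$ to the least width of a pseudo-chordal completion of $X$. The \emph{chordal triangulation functor} $\Delta^{ch}$ sends $X$ to the least width of a chordal completion of $X$.
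\end{definition}

Completions are drawn as monomorphisms in~\cite{BK}, but the proofs there use arbitrary arrows, as does the explicit formula for $\Delta$ in~\cite{ACT}. We do the same. The distinction disappears when every arrow is monic, and Example~\ref{ex:monic} shows that monicity cannot be demanded in general.

\section{Triangulation from the spine}\label{sec:proof}

A chordal object is built from spine objects by finitely many proxy pushouts. We record the largest index among the building blocks.

\begin{definition}
In any spined category, assign \emph{levels} to the chordal objects by the following inductive rules:
\begin{itemize}
    \item $\Omega_k$ has level $k$;
    \item if $A$ has level $i$ and $B$ has level $j$, then $\PP(a,b)$ has level $\max\{i,j\}$ for every span $A\xleftarrow{a}\Omega_n\xrightarrow{b}B$.
\end{itemize}
(We do not assume that an object has only one level.) For an arbitrary object $X$, put
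\[
\lambda[X]=\min\{k : X\text{ has an arrow to an object of level }k\}.
\]
This set is non-empty by \ref{SC1}. An arrow from $X$ to an object of level $\lambda[X]$ is called \emph{optimal}.
\end{definition}

\begin{theorem}\label{thm:main}
In every measurable spined category, $\Delta$ and $\Delta^{ch}$ are S-functors. Moreover $\Delta=\Delta^{ch}=\lambda$, and $F[X]\leq\lambda[X]$ for every S-functor $F$ and every object $X$.
\end{theorem}

\begin{proof}
\emph{Step 1: $\lambda$ satisfies \ref{S1} and \ref{S3}.}
Composing an arrow $X\to Y$ with an optimal arrow out of $Y$ gives $\lambda[X]\leq\lambda[Y]$. In particular, the legs of a proxy pushout give $\lambda[\PP(a,b)]\geq\max\{\lambda[A],\lambda[B]\}$. For the reverse inequality, take optimal arrows $\alpha$ out of $A$ and $\beta$ out of $B$. By \ref{SC2}, $\PP(a,b)$ has an arrow to $\PP(\alpha a,\beta b)$, which has level $\max\{\lambda[A],\lambda[B]\}$.

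\smallskip
\emph{Step 2: $\lambda$ dominates every S-functor and satisfies \ref{S2}.}
Let $F$ be any S-functor. Conditions \ref{S2} and \ref{S3} match the two rules defining levels, so by induction
\begin{equation}\label{eq:level}
F[H]=k\quad\text{whenever $H$ has level $k$.}
\end{equation}
Applying $F$ to an optimal arrow out of $X$ therefore gives $F[X]\leq\lambda[X]$. Since some $F$ exists, $n=F[\Omega_n]\leq\lambda[\Omega_n]\leq n$, where the identity of $\Omega_n$ witnesses the last inequality.

\smallskip
\emph{Step 3: $\Delta=\Delta^{ch}=\lambda$.}
We now know that $\lambda$ is an S-functor, so every pseudo-chordal completion $X\to H$ has width $\lambda[H]\geq\lambda[X]$. By~\eqref{eq:level}, an optimal arrow out of $X$ is a completion, both pseudo-chordal and chordal, of width exactly $\lambda[X]$. Hence both minima exist and equal $\lambda[X]$.
\end{proof}

\section{Measurability and the other hypotheses}\label{sec:hypotheses}

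Step~1 makes no use of measurability. Thus $\lambda$ satisfies \ref{S1} and \ref{S3} in every spined category, and only \ref{S2} can fail.

\begin{corollary}\label{cor:measurable}
A spined category is measurable if and only if no $\Omega_n$ has an arrow to an object of level less than $n$.
\end{corollary}

\begin{proof}
The condition says that $\lambda[\Omega_n]=n$ for all $n$. This holds in a measurable spined category by Step~2. Conversely, if it holds, then $\lambda$ is an S-functor by Step~1.
\end{proof}

For instance, \cite[Proposition~3.9]{BK} shows that finite posets with order-preserving injections, spined by chains, are not measurable: gluing a three-element chain to a two-element chain end to end produces a four-element chain. In our terms, $\Omega_4$ maps to an object of level $3$. The corollary says that every failure of measurability is of this kind.

Our proof appeals to \ref{SC2} once, and only for the existence of an arrow. No proof of the theorem can do without this axiom.

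\begin{example}
Regard $\N\cup\{\frac12,\frac32\}$, with its usual order, as a category, and let $\Omega_n=n$. Let $\PP$ be the maximum, except that the span $\frac12\leftarrow 0\to\frac12$ is sent to $\frac32$. Then \ref{SC1} holds, and the map which fixes the integers and sends $\frac12$ and $\frac32$ to $1$ satisfies \ref{S1}--\ref{S3}. The chordal objects are the integers, so $\Delta^{ch}[\frac12]=1$ and $\Delta^{ch}[\frac32]=2$. Hence $\Delta^{ch}$ violates \ref{S3}.
\end{example}

Finally, we justify our convention on completions.

\begin{example}\label{ex:monic}
Equip $\N_{\leq}\times\mathbf{FinSet}$ with the spine $\Omega_n=(n,\{*\})$ and with pushouts as proxy pushouts. This is a spined category, and the first projection is an S-functor. Every chordal object has a singleton as its second component, so $(0,\{1,2\})$ has no monomorphism to a chordal object. If completions had to be monic, $\Delta^{ch}$ would be undefined here.
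\end{example}

\section{Further Questions}\label{sec:questions}

Bumpus and Kocsis ask whether finite posets and order embeddings, with the usual pushout construction, can be given a spine which makes them a measurable spined category~\cite[Section~7]{BK}. We do not settle this, but Corollary~\ref{cor:measurable} removes S-functors from the problem and leaves a question about embeddings.

\paragraph{Question.}
Is there a sequence $(\Omega_n)_{n\in\N}$ of finite posets such that every finite poset embeds in some term, while no $\Omega_n$ embeds in a poset built from $\Omega_0,\dots,\Omega_{n-1}$ by repeated gluing along terms of the sequence?

\end{document}
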